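# Hecke algebras, fixed points and Clifford theory by projection

Claude

*Autonomous unpublished manuscript*

*Abstract.* Ram and Ramagge realized two families of Hecke algebras as fixed point algebras, and classified the simple modules of a fixed point algebra $R^G$ in terms of those of $R$. We give a short proof of their theorem. It rests on one observation: every $R^G$-submodule of a semisimple $R$-module is the image of a sum of semilinear maps. The classification is read off from the shape of such a sum, without the representation theory of $R\rtimes G$ and without the density theorem.

## 0. Introduction

The main result of Ram and Ramagge [RR] consists of the following statements.

1. The cyclotomic Hecke algebra $H_{r,p,n}$ is $(H_{r,1,n})^{\mathbb Z/p\mathbb Z}$.
2. For a lattice $L$ between the root lattice $Q$ and the weight lattice $P$, the affine Hecke algebra $\tilde H_L$ is $(\tilde H_P)^K$, where $K\cong P/L$.
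3. If a finite group $G$ acts on a complex algebra $R$, the simple $R^G$-modules are the multiplicity spaces for the projective actions of the inertia groups on the simple $R$-modules [RR, Theorem A.13].

Our aim is to simplify the proof of (3), where the difficulty lies. We also prove (1) and (2) from the defining relations, so that no result of [RR] is assumed.

We know of two earlier methods for (3). The proof in [RR] classifies the simple modules of $R\rtimes G$, following Macdonald, and identifies $R^G$ with a corner $e(R\rtimes G)e$. It then applies Green's theory of the functor $M\mapsto eM$ and evaluates this functor by a duality between two twisted group algebras. Yamskulna [Ya] takes the same route for semisimple $R$.

The second method is the shorter one. Kac and Radul [KR, §1], following Howe, use it for a module with a compatible group action. Dong, Ren and Yang [DRY, §§3–7] treat factor sets and several orbits, in the setting of vertex algebras. One chooses an operator commuting with the inertia group and realizes it on a finite dimensional subspace by Jacobson's density theorem. One then averages the resulting element of $R$, and uses the invariants so constructed to prove simplicity and inequivalence.

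The proof given here describes the submodules directly. For a semisimple $R$-module $M$ and an $R^G$-submodule $V$, form
$$M\xrightarrow{\ \text{diagonal}\ }\bigoplus_{g\in G}M_g\xrightarrow{\ \pi\ }\bigoplus_{g\in G}M_g\xrightarrow{\ \text{mean}\ }M,$$
where the $M_g$ are the twists of $M$ and $\pi$ projects onto the $R$-submodule generated by the diagonal copy of $V$. The composite has image $V$, and Schur's lemma determines the matrix entries of $\pi$ up to scalars. Simplicity and inequivalence follow together, for all orbits and in any dimension. Beyond what is needed to state the theorem, the only input to this argument is that submodules of semisimple modules have complements.

The ingredients are old. Choosing a complement is the first step of Bourbaki's proof of the density theorem [La, XVII §3]; here that step suffices. Averaging is the Reynolds operator of invariant theory. That $M$ is semisimple over $R^G$, of length at most $|G|$ when $M$ is simple, is due to Lorenz and Passman [LP]. We know no earlier source for the derivation of (3) from the form of the projection. We claim no new idea for (1) and (2): for the grading in Section 1 see [GJ, §2] and [HM], and for the action in Section 2 see Reeder [Re].

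Statement (3) is proved in the Appendix, which is independent of Sections 1 and 2. All algebras are associative and unital over $\mathbb C$, and all modules are left modules.

## 1. Cyclotomic Hecke algebras

**(1.1) The algebras $H_{r,1,n}$ and $H_{r,p,n}$.** Let $r=pd$ and $q,x_0,\dots,x_{d-1}\in\mathbb C^*$. The algebra $H_{r,1,n}$ has generators $T_1,\dots,T_n$ and relations
$$T_iT_j=T_jT_i\quad(|i-j|>1),\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(2\le i<n),$$
$$T_1T_2T_1T_2=T_2T_1T_2T_1,\qquad (T_i-q)(T_i+q^{-1})=0\quad(i\ge2),\qquad \prod_{l=0}^{d-1}(T_1^p-x_l^p)=0.$$
Its subalgebra $H_{r,p,n}$ is generated by
$$a_0=T_1^p,\qquad a_1=T_1^{-1}T_2T_1,\qquad a_i=T_i\quad(2\le i\le n),$$
with $a_1$ omitted if $n=1$. The $x_l$ must be nonzero for $T_1^{-1}$ to exist.

Let $\xi$ be a primitive $p$th root of unity. The substitution $\sigma(T_1)=\xi T_1$, $\sigma(T_i)=T_i$ for $i\ge2$, preserves the relations and defines an action of $\mathbb Z/p\mathbb Z$.

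**Theorem 1.2.** $H_{r,p,n}=(H_{r,1,n})^{\mathbb Z/p\mathbb Z}$.

*Proof.* Put $B=H_{r,p,n}$ and $c(y)=T_1^{-1}yT_1$. The automorphism $c$ fixes $a_0,a_3,\dots,a_n$ and sends $a_2$ to $a_1$. It also fixes $a_1a_2=T_1^{-1}(T_2T_1T_2)$, since $T_1$ commutes with $T_2T_1T_2$. Hence
$$c(a_1)=a_1a_2a_1^{-1}=a_1a_2(a_1-q+q^{-1})\in B,$$
and so $BT_1\subseteq T_1B$. The space $\sum_{k=0}^{p-1}T_1^kB$ therefore contains $1$ and is closed under right multiplication by every $T_i$. Thus it is all of $H_{r,1,n}$. Since $\sigma$ acts on $T_1^kB$ by $\xi^k$, its fixed space is $B$. ∎

## 2. Affine Hecke algebras

**(2.1) The algebras $\tilde H_L$.** Let $W$ be the Weyl group of a reduced root system and let $Q\subseteq L\subseteq P$. Put $\tilde W_L=W\ltimes L$. We use the standard description of these groups [IM]. The group $\tilde W_Q$ is a Coxeter group, and $\tilde W_P=\tilde W_Q\rtimes\Omega$, where $\Omega\cong P/Q$ permutes the simple reflections $s_i$ of $\tilde W_Q$. Thus $\tilde W_L=\tilde W_Q\rtimes\Omega_L$, where $\Omega_L\subseteq\Omega$ corresponds to $L/Q$. Extend the length function by $\ell(wg)=\ell(w)$ for $w\in\tilde W_Q$, $g\in\Omega$.

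For $q\in\mathbb C^*$, the algebra $\tilde H_L$ has invertible generators $T_w$, $w\in\tilde W_L$, and relations
$$T_wT_{w'}=T_{ww'}\ \text{ if }\ \ell(ww')=\ell(w)+\ell(w'),\qquad (T_{s_i}-q)(T_{s_i}+q^{-1})=0.$$
Let $K$ be the group of characters of $\Omega$ that are trivial on $\Omega_L$. Then $K\cong\operatorname{Hom}(P/L,\mathbb C^*)\cong P/L$.

**Theorem 2.2.** *The group $K$ acts on $\tilde H_P$ by the automorphisms $\chi\cdot T_{wg}=\chi(g)T_{wg}$, for $w\in\tilde W_Q$, $g\in\Omega$. The natural map $\tilde H_L\to\tilde H_P$ is an isomorphism onto $(\tilde H_P)^K$.*

*Proof.* Conjugation by $\Omega$ preserves length, so $\Omega$ acts on $\tilde H_Q$ by $g(T_w)=T_{gwg^{-1}}$. Give $\bigoplus_{g\in\Omega_L}\tilde H_Q\,g$ the product $(hg)(h'g')=h\,g(h')\,gg'$. The assignment $T_{wg}\mapsto T_w\,g$ respects the relations of $\tilde H_L$, because $(wg)(w'g')=w(gw'g^{-1})gg'$. The assignment $T_w\,g\mapsto T_wT_g$ defines an inverse homomorphism, because $\ell(g)=0$ gives $T_gT_{g'}=T_{gg'}$ and $T_gT_w=T_{gwg^{-1}}T_g$. Hence
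$$\tilde H_L=\bigoplus_{g\in\Omega_L}\tilde H_Q\,g\ \subseteq\ \bigoplus_{g\in\Omega}\tilde H_Q\,g=\tilde H_P.$$
This is a grading by $\Omega$, so multiplying the summand of degree $g$ by $\chi(g)$ is an automorphism. Finally, $\chi(g)=1$ for all $\chi\in K$ exactly when $g\in\Omega_L$. ∎

**(2.3) Transfer of simple modules.** The algebras $H_{r,1,n}$ and $\tilde H_P$ have at most countable dimension. By Theorems 1.2 and 2.2, Theorem A.6 below therefore classifies all simple modules of $H_{r,p,n}$ and $\tilde H_L$ in terms of those of $H_{r,1,n}$ and $\tilde H_P$.

## Appendix: Clifford theory by projection

Let a finite group $G$ act by automorphisms on an algebra $R$, and put
$$\bar r=\frac1{|G|}\sum_{g\in G}g(r)\in R^G,\qquad r\in R.$$
A module is *semisimple* if it is a sum of simple modules. Every submodule of a semisimple module is a direct summand [La, XVII §2].

**(A.1) Semilinear maps.** For an $R$-module $M$ and $g\in G$, the *twist* $M_g$ is the space $M$ with action $r\cdot m=g(r)m$. It has the same submodules as $M$ and the same restriction to $R^G$.

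A linear map $\phi\colon M\to N$ is *$g$-semilinear* if $\phi(rm)=g(r)\phi(m)$, that is, if it is a homomorphism $M\to N_g$. It is *semilinear* if this holds for some $g\in G$. If $M$ and $N$ are simple, a nonzero $g$-semilinear map is an isomorphism $M\cong N_g$.

**Lemma A.2.** *Every $R^G$-submodule $V$ of a semisimple $R$-module $M$ is the image of a finite sum of semilinear maps $M\to M$.*

*Proof.* The $R$-module $X=\bigoplus_{g\in G}M_g$ is semisimple. Let $\delta\colon M\to X$ be the diagonal map, and let $\varepsilon\colon X\to M$ take the mean of the coordinates. Then $\varepsilon(r\cdot\delta m)=\bar r m$. So $\varepsilon\delta=1$, and the $R$-submodule $R\,\delta V$ generated by $\delta V$ satisfies
$$\varepsilon(R\,\delta V)=V.\tag{A.3}$$
Let $\pi\colon X\to X$ be an $R$-linear projection onto $R\,\delta V$. Then $\varepsilon\pi\delta$ maps $M$ into $V$ and is the identity on $V$, so its image is $V$. It equals $|G|^{-1}\sum_{g,h}\pi_{h,g}$, where $\pi_{h,g}\colon M_g\to M_h$ are the matrix entries of $\pi$. Since $\pi_{h,g}(g(r)m)=h(r)\pi_{h,g}(m)$, each entry is $hg^{-1}$-semilinear as a map $M\to M$. ∎

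**(A.4) The modules $R^{\lambda,\mu}$.** Call a simple module *Schurian* if all its endomorphisms are scalars. The construction in [RR] uses this property of simple $R$-modules. It holds for finite dimensional simple modules by Schur's lemma. It holds for all simple modules of an algebra of at most countable dimension by Dixmier's version of that lemma.

Let $R^\lambda$, $\lambda\in\Lambda$, represent the Schurian simple $R$-modules up to isomorphism and twisting. Fix $\lambda$, and let
$$H=\{h\in G\mid R^\lambda\cong(R^\lambda)_h\}$$
be the inertia group. For $h\in H$ choose a nonzero $h$-semilinear map $\phi_h\colon R^\lambda\to R^\lambda$, with $\phi_1=1$. Any other $h$-semilinear map $\psi\colon R^\lambda\to R^\lambda$ is a multiple of $\phi_h$, because $\phi_h^{-1}\psi$ is $R$-linear. In particular $\phi_g\phi_h=\alpha(g,h)\phi_{gh}$ with $\alpha(g,h)\in\mathbb C^*$.

Let $(\mathbb CH)_\alpha$ be the algebra with basis $b_h$, $h\in H$, and product $b_gb_h=\alpha(g,h)b_{gh}$. It acts on $R^\lambda$ through the $\phi_h$, and this action commutes with $R^G$. It is semisimple by Maschke's argument of averaging a linear projection over conjugation by the $b_h$. If $E^{\lambda,\mu}$ runs through its simple modules, the isotypic decomposition is
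$$R^\lambda=\bigoplus_\mu R^{\lambda,\mu}\otimes E^{\lambda,\mu},\qquad R^{\lambda,\mu}=\operatorname{Hom}_{(\mathbb CH)_\alpha}(E^{\lambda,\mu},R^\lambda).\tag{A.5}$$
Here $R^G$ acts on the first factors and $(\mathbb CH)_\alpha$ on the second. In [RR] the module $E^{\lambda,\mu}$ is written $(H^\mu)^*$.

**Theorem A.6.**

(a) *Each nonzero $R^{\lambda,\mu}$ is a simple $R^G$-module.*

(b) *If all simple $R$-modules are Schurian, then every simple $R^G$-module is isomorphic to some $R^{\lambda,\mu}$. For arbitrary $R$, the same holds for every Schurian simple $R^G$-module, and so for every finite dimensional simple one.*

(c) *Nonzero modules $R^{\lambda,\mu}$ with different indices $(\lambda,\mu)$ are not isomorphic.*

*Proof.* (a) and (c). Let $M=\bigoplus_{\lambda\in\Lambda}R^\lambda$. A semilinear map $M\to M$ has no components between different summands, and acts on each $R^\lambda$ as a multiple, possibly zero, of some $\phi_h$. So a sum of semilinear maps preserves each $R^{\lambda,\mu}\otimes E^{\lambda,\mu}$ and acts there on the second factor only. Taking images, Lemma A.2 shows that every $R^G$-submodule of $M$ has the form
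$$\bigoplus_{\lambda,\mu}R^{\lambda,\mu}\otimes U^{\lambda,\mu},\qquad\text{with subspaces }U^{\lambda,\mu}\subseteq E^{\lambda,\mu}.\tag{A.7}$$
Choosing a line in each $E^{\lambda,\mu}$ embeds $N=\bigoplus_{\lambda,\mu}R^{\lambda,\mu}$ in $M$. By (A.7), every submodule of $N$ is the sum of some of the summands $R^{\lambda,\mu}$. This proves (a). It also proves (c), since the graph of an isomorphism between two different nonzero summands would be a submodule not of this form.

(b) Write the simple module as $V=R^G/J$, with $J$ a maximal left ideal. Averaging maps $RJ$ into $J$ and fixes $1$, so $RJ\ne R$. Choose a maximal left ideal $I\supseteq RJ$ of $R$. The natural map from $V$ to the simple $R$-module $Y=R/I$ is nonzero, hence injective. If $Y$ is Schurian, it has the same restriction to $R^G$ as some $R^\lambda$. Then (A.5) and (a) give $V\cong R^{\lambda,\mu}$ for some $\mu$. This proves the first assertion.

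For the second, we show that $Y$ is Schurian if $V$ is. By (A.3), the map $U\mapsto R\,\delta U$ takes a strict chain of $R^G$-submodules of $Y$ to a strict chain of $R$-submodules of $\bigoplus_gY_g$. So $Y$ has length at most $|G|$ over $R^G$. As $V$ is Schurian,
$$1\le\dim_{\mathbb C}\operatorname{Hom}_{R^G}(V,Y)\le|G|.$$
This space of homomorphisms is a vector space over the division algebra $\operatorname{End}_R(Y)$. That algebra is therefore finite dimensional over $\mathbb C$, and so equals $\mathbb C$. ∎

**Remark A.8.** The nonzero $R^{\lambda,\mu}$ are themselves Schurian, so (b) cannot be extended to any further modules. Indeed, let $f$ be an endomorphism of $R^{\lambda,\mu}$ and let $0\ne e\in E^{\lambda,\mu}$. The argument for (A.7), applied to $R^\lambda\oplus R^\lambda$, shows that
$$\{x\otimes(e,0)+f(x)\otimes(0,e)\mid x\in R^{\lambda,\mu}\}=R^{\lambda,\mu}\otimes U$$
for a nonzero subspace $U\subseteq\mathbb Ce\oplus\mathbb Ce$. If $0\ne(ae,be)\in U$, then $f(ax)=bx$ for all $x$. So $a\ne0$ and $f=b/a$.

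It follows that $\operatorname{End}_{R^G}(R^\lambda)$ is the product of the algebras $\operatorname{End}_{\mathbb C}(E^{\lambda,\mu})$ for which $R^{\lambda,\mu}\ne0$. By Wedderburn's theorem this is the image of $(\mathbb CH)_\alpha$, which recovers [RR, Remark A.14].

**Remark A.9.** Our statement makes two points in [RR, Theorem A.13] explicit. First, $\lambda$ must run over $G$-orbits in (c), because twisting does not change the restriction to $R^G$.

Second, a finite dimensional $V$ in (b) may require an infinite dimensional $R^\lambda$. Let $R$ be spanned by $1$ and the matrix units $e_{ij}$, $i,j\ge0$, acting on $\bigoplus_{i\ge0}\mathbb Cv_i$. Let $G$ be generated by conjugation by $1-2e_{00}$. Then $\mathbb Cv_0$ is an $R^G$-module on which $e_{00}$ acts as $1$. On a finite dimensional $R$-module the infinitely many orthogonal idempotents $e_{ii}$ have equal ranks, so all act as $0$. Hence $\mathbb Cv_0$ occurs in no finite dimensional $R$-module.

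This cannot happen if $R=\sum_{j=1}^m u_jR^G$ for finitely many $u_j\in R$, since then $Y=RV=\sum_ju_jV$. The proofs of Theorems 1.2 and 2.2 supply such elements, namely $T_1^k$ for $0\le k<p$ and $T_g$ for $g\in\Omega$. For these Hecke algebras, Theorem A.6 therefore also holds with all modules taken finite dimensional.
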